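# A short proof of the asymptotics of Gowers norm exponents on discrete cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beker, Crmarić and Kovač determined, up to $o(1)$ as $k\to\infty$, the best exponent in the dimension-free bound for the number of $k$-dimensional parallelotopes in a subset of $\{0,\dots,n-1\}^d$. We give a short proof. The upper bound comes from applying the AM–GM inequality along one increasing chain of vertices, and the lower bound from one explicit family of sets. The argument gives explicit bounds with a power-saving error, and it contains their exact result for $n=2$. A supplement reproves their bounds for $n\to\infty$ with an explicit constant.

## 1. Introduction

Throughout, $k,n\ge2$ are integers, $m=n-1$, $I=\{0,\dots,m\}$, and logarithms are to base 2. A *cube* in $\mathbb Z^d$ is a map
$$c(\epsilon)=a+\epsilon_1h_1+\dots+\epsilon_kh_k,\qquad \epsilon\in\{0,1\}^k,$$
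with $a,h_i\in\mathbb Z^d$. Its values are its *vertices*, the $h_i$ are its *steps*, and its *rank* is the number of nonzero steps. Let $\mathcal C(A)$ be the set of cubes with all vertices in $A$, and put $P_k(A)=|\mathcal C(A)|$.

The Gowers norm of a finitely supported $f\ge0$ is given by
$$\|f\|_{U^k}^{2^k}=\sum_c\prod_\epsilon f(c(\epsilon)).$$
For complex $f$, the factors with $\sum\epsilon_i$ odd are conjugated. Thus $P_k(A)=\|1_A\|_{U^k}^{2^k}$.

Let $t_{k,n}$ be the least $t$ such that $P_k(A)\le|A|^t$ for all $d$ and all $A\subseteq I^d$. Write
$$b_{l,j}=2^{-l}\binom lj,\qquad H_l=-\sum_{j=0}^l b_{l,j}\log b_{l,j}$$
for the binomial distribution and its entropy. Our aim is the main theorem of Beker, Crmarić and Kovač.

**Theorem A** ([2, Theorem 4]). *For fixed $n\ge 2$, as $k\to\infty$,*
$$t_{k,n}=\frac{(n-1)\log(2k)-\log (n-1)!}{H_{n-1}}+o(1).$$

### Previous work

Kane and Tao [8] proved that $t_{2,2}=\log6$. De Dios Pont, Greenfeld, Ivanisvili and Madrid [4] reduced additive energy problems of this kind to one-dimensional inequalities. Shao [12] bounded $t_{2,n}$ for large $n$, and Shao and Sun [13] showed that his lower bound is asymptotically sharp.

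Besides Theorem A, the paper [2] proves that $t_{k,2}=\log(2k+2)$ and extends Shao's bounds to all $k$. Kovač and Rogers [9, Theorem 1.5] generalize these three results to $L^p$ variants of the Gowers norms, using an analogue of the product principle of [2]. I know of no simpler proof of Theorem A than that of [2], and the comparison below is with that proof only.

### What is new

We prove the following non-asymptotic statement. Put
$$N_l=2^l\binom kl\binom n{l+1},\qquad \Phi(t)=2^{1-t}+\sum_{l=1}^mN_l\,2^{-tH_l}.$$

**Theorem 1.**

(a) *If $t\ge2$ and $\Phi(t)\le1$, then $\|f\|_{U^k}\le\|f\|_{\ell^{2^k/t}}$ for every $d$ and every complex $f$ supported in $I^d$. In particular, $t_{k,n}\le t$.*

(b) *If $k\ge m$, then $t_{k,n}\ge(\log N_m)/H_m$.*

Theorem A follows because, near $t=(\log N_m)/H_m$, the last term of $\Phi$ dominates.

The main new step is Lemma 3. It bounds the contribution of each nonconstant cube by a multiple of the *slack left by the constant cubes*, so that the contributions can simply be added. The two proofs compare as follows.

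| Step | In [2] | Here |
|---|---|---|
| Bound for one cube | Erdős's extension of Sperner's theorem [5], majorization, Karamata's inequality, AM–GM | One chain, AM–GM, a two-variable inequality |
| Sum over cubes | Two regimes, near and far from a point mass, for large $k$ | One line, for all $k$ |
| $H_l/l$ decreases | Numerical entropy estimates from [1] | Conditioning reduces entropy |
| Lower bound | Test function, dyadic decomposition, tensor power trick | Explicit sets |
| Exact value of $t_{k,2}$ | Separate proof | The case $n=2$ |

The short induction on dimension (Lemma 4) is the same as in [2], and we include it. The proof of Theorem A is complete in Sections 2–4. It uses only elementary inequalities, Stirling's formula, basic properties of entropy, and the Gowers–Cauchy–Schwarz inequality.

## 2. The upper bound

For a probability vector $g$ on $I$ and a cube $c\in\mathcal C(I)$, put
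$$G(c)=\prod_{\epsilon\in\{0,1\}^k}g(c(\epsilon))^{1/2^k},\qquad D_t=1-\sum_{j\in I}g(j)^t.$$
We shall prove the one-dimensional inequality
$$\sum_{c\in\mathcal C(I)}G(c)^t\le1\quad\text{for every probability vector $g$ on $I$.}\tag{1}$$
The constant cubes contribute $\sum_jg(j)^t$. So we must show that the others contribute at most $D_t$.

The first lemma appears in [8, Lemma 8] for $t=\log 6$ and in [2, Lemma 5] for $t=\log(2k+2)$. Here is a proof for all $t\ge2$.

**Lemma 2.** *If $t\ge2$ and $x,y\ge0$, then $(2^t-2)(xy)^{t/2}\le(x+y)^t-x^t-y^t$.*

*Proof.* We may assume $x,y>0$. Then
$$(x+y)^t-x^t-y^t=t(t-1)\,xy\int_0^1\!\!\int_0^1(xu+yv)^{t-2}\,du\,dv .$$
Average the integrand with its image under $u\leftrightarrow v$. Since
$$(xu+yv)(xv+yu)=xy(u+v)^2+uv(x-y)^2,$$
AM–GM shows that this average is at least $(xy)^{t/2-1}(u+v)^{t-2}$. Finally, $t(t-1)\iint(u+v)^{t-2}=2^t-2$, by the first identity with $x=y=1$. ∎

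The next proof uses the random chain from Lubell's proof of Sperner's theorem [10].

**Lemma 3.** *If $t\ge2$ and $c\in\mathcal C(I)$ has rank $l\ge1$, then*
$$G(c)^t\le\frac{2^{-tH_l}}{1-2^{1-t}}\,D_t .$$

*Proof.* We may assume $G(c)>0$. The geometric mean $G(c)$ is unchanged if we delete the zero steps and replace $\epsilon_i$ by $1-\epsilon_i$ whenever $h_i<0$. So regard $c$ as a cube on $\{0,1\}^l$ with positive steps, and write $b_j=b_{l,j}$.

Start at the lowest vertex and take the $l$ steps in a uniformly random order, visiting $v_0<v_1<\dots<v_l$. The first $j$ steps taken form a uniformly random $j$-subset of the $l$ steps. Hence
$$\mathbb E\sum_{j=0}^l b_j\log g(v_j)=2^{-l}\sum_{\epsilon\in\{0,1\}^l}\log g(c(\epsilon))=\log G(c).$$
We can therefore fix an order for which $G(c)\le\prod_jg(v_j)^{b_j}$.

Let $x$ be the $g$-mass of $\{v_j:j\text{ even}\}$. Let $y=1-x$ be the mass of its complement, which contains every $v_j$ with $j$ odd. The weights $2b_j$ sum to 1 over each parity, so weighted AM–GM gives
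$$\bigl(2^{H_l}G(c)\bigr)^2\le\prod_{j\text{ even}}\Bigl(\frac{g(v_j)}{b_j}\Bigr)^{2b_j}\prod_{j\text{ odd}}\Bigl(\frac{g(v_j)}{b_j}\Bigr)^{2b_j}\le2x\cdot2y .$$
By Lemma 2 and the inequality $\sum_{j\in I} g(j)^t\le x^t+y^t$,
$$(1-2^{1-t})\bigl(2^{H_l}G(c)\bigr)^t\le(2^t-2)(xy)^{t/2}\le1-x^t-y^t\le D_t.\qquad∎$$

*Remark.* Taking $g$ to be the law of a random vertex of $c$, the bound $2^{H_l}G(c)\le1$ says that this law has entropy at least $H_l$. This is the entropic Littlewood–Offord inequality of [2, Proposition 10]; see also [11]. The relevance of Lubell's inequality to the majorization proof is noted in [2, Remark 9].

**Lemma 4.** *If (1) holds and $p=2^k/t$, then $\|f\|_{U^k}\le\|f\|_{\ell^p}$ for every $d$ and every $f$ supported in $I^d$.*

*Proof.* We use the Gowers–Cauchy–Schwarz inequality [6, Lemma 3.8]: for finitely supported $f_\epsilon\ge0$,
$$\sum_c\prod_\epsilon f_\epsilon(c(\epsilon))\le\prod_\epsilon\|f_\epsilon\|_{U^k}.$$
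It results from one application of Cauchy–Schwarz in each of the $k$ directions.

We induct on $d$, the case $d=0$ being trivial. Replacing $f$ by $|f|$ and rescaling, assume $f\ge0$ and $\|f\|_{\ell^p}=1$. Put $f_j=f(\cdot,j)$ and $g(j)=\|f_j\|_{\ell^p}^p$. Then $g$ is a probability vector, and $\|f_j\|_{U^k}\le g(j)^{1/p}$ by induction. A cube in $I^d$ is a pair consisting of a cube in $I^{d-1}$ and a cube in $I$, so
$$\|f\|_{U^k}^{2^k}=\sum_{c\in\mathcal C(I)}\ \sum_{c'\in\mathcal C(I^{d-1})}\prod_\epsilon f_{c(\epsilon)}(c'(\epsilon))\le\sum_{c\in\mathcal C(I)}\prod_\epsilon\|f_{c(\epsilon)}\|_{U^k}\le\sum_{c\in\mathcal C(I)}G(c)^t\le1.\qquad∎$$

*Proof of Theorem 1(a).* A cube of rank $l$ in $I$ is specified by the positions and signs of its nonzero steps, together with an arbitrary $(l+1)$-subset of $I$. This subset consists of the points visited by starting at the lowest vertex and adding the nonzero $|h_i|$ in order of index. So there are exactly $N_l$ cubes of rank $l$, and none of rank above $m$. By Lemma 3 and $\Phi(t)\le1$,
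$$\sum_{c\text{ nonconstant}}G(c)^t\le\frac{\sum_{l=1}^mN_l2^{-tH_l}}{1-2^{1-t}}\,D_t\le D_t .$$
This is (1), and Lemma 4 applies. ∎

## 3. The lower bound

We use the method of types [3, Chapter 11].

*Proof of Theorem 1(b).* For each $m$-subset $S\subseteq\{1,\dots,k\}$ and each $\sigma\in\{0,1\}^S$, the map
$$c(\epsilon)=\#\{i\in S:\epsilon_i\ne\sigma_i\}$$
is a cube in $I$. This gives $N=N_m=2^m\binom km$ distinct cubes. For each fixed $\epsilon$, exactly $Nb_{m,j}$ of them have $c(\epsilon)=j$.

Let $d=rN$, and let $A\subseteq I^d$ consist of the words in which each letter $j$ occurs exactly $db_{m,j}$ times. Each such word has probability $2^{-dH_m}$ under the product binomial distribution, so $|A|\le2^{dH_m}$.

Assign our $N$ cubes to the $d$ coordinates, using each one $r$ times. Every assignment gives a different cube in $\mathbb Z^d$, and all its vertices lie in $A$. Therefore
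$$\frac{(rN)!}{(r!)^N}\le P_k(A)\le2^{dH_mt_{k,n}} .$$
Take $d$-th roots and let $r\to\infty$. Stirling's formula gives $N\le2^{H_mt_{k,n}}$. ∎

## 4. Proof of Theorem A

We need the standard fact that the entropy of a random walk is concave in time (see [7]).

**Lemma 5.** *For $l\ge1$ we have $1\le H_l\le l$, and $H_l/l$ is strictly decreasing.*

*Proof.* Let $S_l=X_1+\dots+X_l$, where the $X_i$ are independent fair bits. Since $H(X_1,S_l)=1+H_{l-1}$, the chain rule gives
$$H_l-H_{l-1}=1-H(X_1\mid S_l)\in[0,1].$$
These increments are nonincreasing, because
$$H(X_1\mid S_{l+1})\ge H(X_1\mid S_l,X_{l+1})=H(X_1\mid S_l).$$
The first two increments are $1$ and $1/2$. Hence $1\le H_l\le l$, and the running averages $H_l/l$ strictly decrease. ∎

*Proof of Theorem A.* Fix $n$, let $k$ be large, and put
$$T=\frac{\log N_m}{H_m}=\frac{m\log(2k)-\log m!}{H_m}+O_n(1/k).$$
The term $l=m$ of $\Phi(T)$ equals 1. The other terms are
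$$2^{1-T}=O_n\bigl(k^{-m/H_m}\bigr),\qquad N_l2^{-TH_l}=O_n\bigl(k^{\,l-mH_l/H_m}\bigr)\quad(1\le l<m).$$
All these exponents are negative by Lemma 5. So $1\le\Phi(T)\le1+O_n(k^{-\gamma})$ for some $\gamma=\gamma(n)>0$.

Since $H_l\ge1$, we have $\Phi(T+\delta)\le2^{-\delta}\Phi(T)$ for $\delta\ge0$. Taking $\delta=\log\Phi(T)$ and applying Theorem 1 gives
$$T\le t_{k,n}\le T+\log\Phi(T)=T+O_n(k^{-\gamma}).\qquad∎$$

**The binary cube.** For $n=2$ we have $\Phi(t)=(2k+2)2^{-t}$. Theorem 1(a) and the monotonicity of $\ell^p$ norms give $\|f\|_{U^k}\le\|f\|_{\ell^p}$ for all $f$ supported in $\{0,1\}^d$ and all $0<p\le2^k/\log(2k+2)$. Since $P_k(\{0,1\})=2k+2$, this range is sharp and $t_{k,2}=\log(2k+2)$. This is [2, Theorem 1].

## 5. Supplement: fixed $k$ and large $n$

This section is not needed for Theorem A. It reproves the remaining theorem of [2], namely its Theorem 3, with an explicit constant.

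**Theorem 6.** *For all $k,n\ge2$,*
$$t_{k,n}\le k+1-\frac1{40\log n}.$$
*For fixed $k\ge 2$, as $n\to\infty$,*
$$t_{k,n}\ge k+1-(1+o(1))\,\frac{(k+1)\log(k+1)-2k}{2\log n}.$$

In [2] the upper bound has an unspecified constant. It is deduced from Shao's theorem [12], which rests on an inverse theorem for Young's inequality. The proof below uses the order on $\mathbb Z$ instead. For large $n$, a better constant follows from [13]. The lower bound uses a Gaussian test function, as in [12] and [2].

*Proof of the upper bound.* A cube is determined by one facet and one further vertex, so $P_{k+1}(A)\le|A|P_k(A)$. It therefore suffices to treat $k=2$. Let $R_t$ be the sum of $G(c)^t$ over the nonconstant $c\in\mathcal C(I)$. By Lemma 4, we need $R_{3-\eta}\le D_{3-\eta}$ for $\eta=1/(40\log n)$.

There are at most $n^3$ cubes, so Lemma 3 gives $R_2\le n^3D_2$. To bound $R_3$, put
$$w(x,y,z)=(3/4)^{\operatorname{sgn}((y-x)(z-x))}\,g(x)g(y)g(z).$$
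At each of the four corners of $c$, evaluate $w$ with $x$ the vertex there and $y,z$ its neighbours in directions 1 and 2. The four signs sum to zero, so the geometric mean of the four values is $G(c)^3$. At each fixed corner, the triple determines $c$, and it is constant only when $c$ is. By AM–GM,
$$R_3\le\sum_{x,y,z\text{ not all equal}}w(x,y,z).$$

Now average the coefficient of $g(x)g(y)g(z)$ over the permutations of $(x,y,z)$. For three distinct points the average is $\frac13(\frac34+\frac34+\frac43)=\frac{17}{18}$. When exactly two are equal it is $\frac13(\frac34+1+1)<\frac{17}{18}$. Hence $R_3\le\frac{17}{18}D_3$.

The function $t\mapsto D_t$ is concave, so $D_3^{1-\eta}D_2^\eta\le(1-\eta)D_3+\eta D_2\le D_{3-\eta}$. Hölder's inequality now gives
$$R_{3-\eta}\le R_3^{1-\eta}R_2^{\eta}\le(17/18)^{1-\eta}\,n^{3\eta}\,D_{3-\eta}\le D_{3-\eta}.$$
The last step holds because $(1-\eta)\log\frac{18}{17}>\frac{39}{40}\cdot0.08>\frac3{40}=3\eta\log n$. ∎

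*Proof of the lower bound.* We first show that (1) holds at $t=t_{k,n}$. Let $\mu$ be a probability distribution on $\mathcal C(I)$ that is invariant under every reflection $\epsilon_i\mapsto1-\epsilon_i$. All vertices $c(\epsilon)$ then have the same law $\nu$.

If $\mu$ is rational, repeat Section 3, using each cube $c$ in $d\mu(c)$ coordinates and each letter $j$ exactly $d\nu(j)$ times. This gives $H(\mu)\le tH(\nu)$. By continuity the same holds for every invariant $\mu$.

Take $\mu(c)=G(c)^t/F$, where $F=\sum_cG(c)^t$. By Gibbs' inequality,
$$H(\mu)=\log F-t\sum_j\nu(j)\log g(j)\ge\log F+tH(\nu).$$
Thus $F\le1$, which is (1). Together with Lemma 4, this also recovers the fact from [2] that the largest admissible Lebesgue exponent is exactly $2^k/t_{k,n}$.

Now let $s=n/\log n$ and $g(j)=Z^{-1}e^{-\pi(j-n/2)^2/s^2}$. The normalizing constant satisfies $Z\sim s$. With $z=a+\frac12\sum_ih_i-\frac n2$ and $h=(h_1,\dots,h_k)$, we have
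$$G(c)=Z^{-1}e^{-\pi(z^2+|h|^2/4)/s^2}.$$
The points $(z,h)/s$ lie on a translated lattice of mesh $O_k(1/s)$ and covolume $s^{-k-1}$. Since $n/s\to\infty$, all its points in any fixed ball come from cubes in $I$ once $n$ is large. Riemann sums therefore give
$$\liminf_{n\to\infty}\sum_cG(c)^{k+1}\ge\int_{\mathbb R^{k+1}}e^{-\pi(k+1)(z^2+|h|^2/4)}\,dz\,dh=\frac{2^k}{(k+1)^{(k+1)/2}} .$$
Since $G(c)\le1/Z$ and $t\le k+1$, inequality (1) yields $Z^{k+1-t}\sum_cG(c)^{k+1}\le1$. Take logarithms and use $\log Z\sim\log n$. ∎
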